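\documentclass[aps,pra,amsmath,amsfonts,amssymb,reprint,10pt]{revtex4-1}

\newcommand{\op}[1]{\hat{#1}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1 \rvert}
\newcommand{\Tr}[1]{\text{Tr}(#1)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}
\title{Destructive Interference Sets the Classical Memory Cost of Weak Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A classical coin that is read noisily and then disturbed can display an anomalous weak value. The established no-go theorems exclude such models by limiting how they may disturb the system. Here we allow arbitrary disturbance and ask how much memory a classical model needs. We resolve one postselected measurement of fixed total strength into a sequence of readings of strength $g$. As $g\to0$, a bounded number of hidden states can reproduce the postselected record if and only if an explicit quasiprobability is nonnegative. For a two-valued observable this means that the interference is not destructive. Otherwise, even at a fixed small error, disturbance models need of order $1/g$ states and unrestricted classical models need of order $\log(1/g)$ bits. Both orders are attained. For a real anomalous weak value between pure qubit states, the cost at vanishing error is $[1+o(1)]\log_2(1/g)$ bits.
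\end{abstract}

\maketitle

\section{Introduction}
Aharonov, Albert, and Vaidman showed that the postselected average of a weak measurement can lie far outside the spectrum of the measured observable \cite{AAV}. Ferrie and Combes later obtained equally large averages from a classical coin whose disturbance depends on the noisy reading \cite{FC}. In reply, Dressel argued that weak values come from interference, and that a classical model could reproduce their full parameter dependence only by simulating that interference \cite{Dressel}. His argument is qualitative, and does not say what such a simulation requires.

The rigorous results on this question each restrict the model. Within quantum theory, anomalous weak values require coherence \cite{WG}. Among hidden-variable models they exclude those that are noninvasive \cite{WJ,Ipsen} or noncontextual \cite{Pusey,KLP}. Potts obtained a related test of negative quasiprobabilities for classical detectors whose imprecision is uncorrelated with their backaction \cite{Potts}. Some restriction is unavoidable in these tests. Kunjwal, Lostaglio, and Pusey show that the anomaly can be reproduced classically when any one of their conditions is dropped \cite{KLP}. A model that freely correlates its disturbance with its detector noise, as the coin does, is therefore left standing.

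In this paper we determine the memory that these remaining models need. We keep one preparation, one observable, and one postselection, but record the detector output in many small steps. The memory then either stays bounded or diverges as the steps shrink, and the sign of a quasiprobability decides which. We prove matching upper and lower bounds on the divergence, and derive an explicit weak value inequality that assumes nothing about the disturbance. The criterion covers every weak value with an anomalous real part. It also covers experiments with no anomaly and a positive Kirkwood-Dirac distribution.

Memory is an established measure of nonclassicality \cite{Kleinmann,Budroni}, and a qubit is known to be able to replace arbitrarily many classical bits. The earlier bounds known to us rely on inputs chosen outside the system \cite{GH,AD,TC}, on predictive machines \cite{Garner}, or on exact simulation \cite{Glasser,Slim}. Our experiment has no inputs, and our general bound holds at constant error for every time-dependent hidden Markov model. The closest mathematical work concerns the \emph{coin problem}, in which a small memory must detect the bias of coin flips supplied to it \cite{HC,BGW,BGZ}. We borrow from Ref.~\cite{BGW} the idea of adding information over time scales, and from the block-stacking analysis of Ref.~\cite{Overhang} a comparison of spread with variance. The added difficulty here is that the model generates its own flips, and so may plan them in advance.

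Section~\ref{sec:cost} defines the problem and states the result. Section~\ref{sec:sim} constructs the classical models and derives the inequality. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:conclusion} describes what remains open.

\section{Weak values as memory costs}\label{sec:cost}
Consider an observable $\op{A}=\sum_a a\,\op{\Pi}_a$ with $r$ distinct eigenvalues, scaled so that the extreme ones are $\pm1$. The system is prepared in a state $\op{\rho}$, and the postselection succeeds (event $f$) according to an effect $0\le\op{E}\le\op{1}$. We call the weak value
\begin{align}\label{eq:wv}
A_w=\text{Re}\,\frac{\Tr{\op{E}\op{A}\op{\rho}}}{\Tr{\op{E}\op{\rho}}}
\end{align}
anomalous when $|A_w|>1$.

\subsection{Time-resolved weak measurement}
Suppose that before the postselection we take $n$ readings $x_t=\pm1$, each with Kraus operators $\op{M}_x=[(\op{1}+xg\op{A})/2]^{1/2}$. From the record $\bx=(x_1,\dots,x_n)$ we form the unbiased readout
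\begin{align}
R=\frac{S}{ng},\qquad S=\textstyle\sum_t x_t .
\end{align}
We hold the total strength $\tau=ng^2>0$ fixed as $g\to0$. Since $\tau$ may be as small as we like, the entire sequence can itself be one weak measurement.

The quantum probability of a record together with a successful postselection is
\begin{align}\label{eq:Q}
Q(\bx,f)=\sum_{a,b}D_{ab}\prod_{t=1}^nF_{ab}(x_t),
\end{align}
where $D_{ab}=\text{Re}\,\Tr{\op{E}\op{\Pi}_a\op{\rho}\op{\Pi}_b}$. In terms of the midpoint $u=(a+b)/2$, each factor is
\begin{align}
F_{ab}(x)&=\tfrac12\sqrt{(1+xga)(1+xgb)}\nonumber\\
&=e^{-g^2(a-b)^2/8}\,\frac{1+xgu}{2}+O(g^3).
\end{align}
The factor and its approximation are both nonnegative, and each sums over $x$ to at most one. Replacing the $n$ factors one at a time therefore gives
\begin{align}\label{eq:mix}
\sum_{\bx}\Big|Q(\bx,f)-\sum_u\mu(u)U_u(\bx)\Big|=O(ng^3)=O(g).
\end{align}
Here $U_u(\bx)=\prod_t(1+x_tgu)/2$ describes independent biased coin flips, and
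\begin{align}\label{eq:mu}
\mu(u)=\sum_{a+b=2u}D_{ab}\,e^{-\tau(a-b)^2/8}.
\end{align}
The weights $\mu(u)$ form a postselected Keldysh quasiprobability that includes the measurement dephasing \cite{BBN,Hofer}. Their sum $p_f$ is the limiting success probability, which we assume is nonzero.

By Eq.~\eqref{eq:mix} and the central limit theorem, the postselected readout has the limiting density
\begin{align}\label{eq:density}
p(R)=\frac{1}{p_f}\sum_u\mu(u)\sqrt{\frac{\tau}{2\pi}}\,e^{-\tau(R-u)^2/2}.
\end{align}
Its mean $\sum_uu\,\mu(u)/p_f$ tends to $A_w$ as $\tau\to0$. All midpoints lie in $[-1,1]$, so an anomalous weak value forces some $\mu(u)$ to be negative for every sufficiently small $\tau$.

\subsection{Classical models and their cost}
A \emph{classical model} has a hidden state $\lambda$ with $N$ possible values and any initial distribution. At step $t$ it emits $x_t$ and moves from $\lambda_{t-1}$ to $\lambda_t$ with an arbitrary probability $T_t(x_t,\lambda_t|\lambda_{t-1})$. It then passes the postselection with probability $\xi(\lambda_n)$. These rules may be tailored to the whole experiment. A clock and fresh randomness are free, but everything else that is carried between steps, in the system or in the apparatus, is part of $\lambda$.

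Let $b_t(\lambda)$ be the mean of $x_t$ given $\lambda_{t-1}=\lambda$. We call the model a \emph{disturbance model} if
\begin{align}\label{eq:cal}
|b_t(\lambda)|\le g ,
\end{align}
so that each reading is a noisy report of a hidden value in the spectral range. The disturbance that follows is unrestricted. This class contains the coin of Ref.~\cite{FC}, and formalizes the explanations discussed in Ref.~\cite{Dressel}. It retains the calibration of the detector used in the contextuality proofs \cite{Pusey,KLP}, and discards their requirement that disturbance be rare.

We ask a model with probabilities $P$ to reproduce only the postselected data, and measure its error by
\begin{align}
\eta=\textstyle\sum_{\bx}|P(\bx,f)-Q(\bx,f)| .
\end{align}

\medskip\noindent\textbf{Theorem.} \emph{Fix $\op{A}$, $\op{\rho}$, $\op{E}$, and $\tau$, and let $g\to0$.}
\begin{enumerate}
\item[(a)] \emph{If every $\mu(u)\ge0$, there is a disturbance model with $N\le r(r+1)/2+1$ and $\eta=O(g)$.}
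\item[(b)] \emph{For any $\mu$ and any $0<\eta<1$, there is a disturbance model with error at most $\eta$ and $N=O(\sqrt{\ln(2/\eta)}/g)$.}
\item[(c)] \emph{If some $\mu(u)<0$, there are constants $\eta_0,c>0$ such that, for all small $g$, an error $\eta\le\eta_0$ requires}
\begin{align}
N&\ge c/g&&\text{for disturbance models,}\label{eq:main1}\\
N&\ge g^{-c}&&\text{for all classical models.}\label{eq:main2}
\end{align}
\item[(d)] \emph{If the density $p(R)$ has a zero, every sequence of classical models with $\eta\to0$ has $N\ge g^{-1+o(1)}$.}
\end{enumerate}

Part (b) shows that Eq.~\eqref{eq:main1} is optimal up to a constant factor in $N$, and Eq.~\eqref{eq:main2} up to a constant factor in $\log N$. With $\eta=g$ it also attains the exponent in (d).

\subsection{Interpreting the criterion}
For a two-valued observable, such as a spin component or a rescaled projector, $\mu(\pm1)=D_{\pm\pm}\ge0$. The only other weight is $\mu(0)=\mathcal{I}e^{-\tau/2}$, where
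\begin{align}
\mathcal{I}=2D_{+-}=\Tr{\op{E}\op{\rho}}-\textstyle\sum_a\Tr{\op{E}\op{\Pi}_a\op{\rho}\op{\Pi}_a}
\end{align}
is the interference term in the postselection probability. Thus, for every $\tau$, \emph{the classical memory diverges exactly when the interference is destructive}. Otherwise four states suffice. If both postselection outcomes must be reproduced, any $\mathcal{I}\neq0$ is costly, because $\op{E}\to\op{1}-\op{E}$ reverses its sign.

Destructive interference is more general than an anomaly. For $\op{A}=\op{\sigma}_z$, $\op{\rho}=(\op{1}+\op{\sigma}_x/2)/2$, and $\op{E}=(\op{1}-\op{\sigma}_x)/2$, the weak value is zero and the Kirkwood-Dirac probabilities are $1/8,1/8,3/8,3/8$. Nevertheless $\mathcal{I}=-1/4$, so (c) applies.

Part (d) covers the spin experiment of Ref.~\cite{AAV}. For pure states $\ket{i}$ and $\ket{f}$, a complex weak value that is real and anomalous requires the two amplitudes $\bra{f}\op{\Pi}_\pm\ket{i}$ to have a negative ratio. Then $D_{+-}=-\sqrt{D_{++}D_{--}}\ne0$, and $p(R)$ is a Gaussian multiplied by $(\sqrt{D_{++}}\,e^{\tau R/2}-\sqrt{D_{--}}\,e^{-\tau R/2})^2$. This has a zero, which is a dark fringe of the detector.

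\section{Simulating weak values}\label{sec:sim}
We first construct the models in (a) and (b), and then bound how much detector noise any model can remember. We use the Azuma-Hoeffding inequality \cite{Hoeffding}: a martingale that starts at zero, with each increment conditionally confined to an interval of length two, exceeds $z$ in modulus within $\ell$ steps with probability at most $2e^{-z^2/2\ell}$.

\subsection{Explicit models}
If $\mu\ge0$, choose a midpoint $u$ with probability $\mu(u)$, emit a record from $U_u$, and accept. With the remaining probability enter an idle state, which emits fair signs and rejects. Equation~\eqref{eq:mix} then proves (a).

For general $\mu$, note that the unselected record has the distribution $Q(\bx)=\sum_a\Tr{\op{\rho}\op{\Pi}_a}U_a(\bx)$, and that $Q(f|\bx)$ depends on $\bx$ only through $S$. We may therefore draw an eigenvalue $a$, emit a record from $U_a$, store its running sum, and accept with probability $Q(f|\bx)$. We send the model to the idle state if the modulus of the sum ever exceeds
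\begin{align}
S_{\max}=ng+\sqrt{2n\ln(2/\eta)}=\frac{\tau+\sqrt{2\tau\ln(2/\eta)}}{g}.
\end{align}
This happens with probability at most $\eta$, and it is the only source of error. The model has at most $r(2S_{\max}+1)+1$ states, which proves (b).

\subsection{Remembered noise}
Let $\Xi=\sum_t[x_t-b_t(\lambda_{t-1})]$ be the noise accumulated over the steps in an interval $(s,s+\ell]$. We now show that every classical model satisfies
\begin{align}\label{eq:noise}
\E\big[\,\E(\Xi\,|\,\lambda_s,\lambda_{s+\ell})^2\big]\le(2\ell N)^{2/3}.
\end{align}
The corresponding cube-root threshold for externally supplied coin flips was found in Ref.~\cite{BGZ}. We derive Eq.~\eqref{eq:noise} by reducing it to the mass-moving argument of Ref.~\cite{Overhang}.

Condition on $\lambda_s$ and set $s=0$. Let $Z_t$ be the mean of the noise up to time $t$ given $\lambda_t$, so that $Z_0=0$. The Markov property gives $Z_t=\E(Z_{t-1}+x_t-b_t\,|\,\lambda_t)$. For any convex function $\phi$, Jensen's inequality then gives
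\begin{align}\label{eq:jensen}
\E\,\phi(Z_t)\le\E\,\phi(Z_{t-1}+x_t-b_t).
\end{align}

For an interval $J$, let $\phi^J$ be $\phi$ with its graph over $J$ replaced by the chord. This operation preserves convexity and pointwise order, and $\phi^J\ge\phi$. Given $\lambda_{t-1}=\lambda$, the variable $Z_{t-1}+x_t-b_t$ has mean $Z_{t-1}$ and lies at an endpoint of a fixed interval $J_\lambda$ of length two. The conditional mean on the right of Eq.~\eqref{eq:jensen} is thus $\phi^{J_\lambda}(Z_{t-1})$. Applying all $N$ chords in succession gives a function that is at least as large, so
\begin{align}
\E\,\phi(Z_t)\le\E\,\phi^{J_1\cdots J_N}(Z_{t-1}).
\end{align}

Integrating $\phi^J$ against a distribution is the same as integrating $\phi$ after a \emph{sweep}, which moves all mass in $J$ to its endpoints without changing the mean. Iterating from $\phi(z)=z^2$, we find $\E Z_\ell^2\le\sigma^2$. Here $\sigma^2$ is the variance at the end of a sequence of distributions $\nu_0,\dots,\nu_{\ell N}$, which starts from a point mass at zero and proceeds by sweeps of length two.

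Consider the $j$th sweep, with center $z_j$, and define
\begin{align}
G(z)=\int|z-z'|\,(\nu_j-\nu_{j-1})(dz').
\end{align}
This function vanishes outside the interior of the swept interval, so $\int G\,d\nu_j=0$. It also obeys $G''=2(\nu_j-\nu_{j-1})$. The variance therefore increases by
\begin{align}
\Delta_j=\int G\,dz=-\int(z-z_j)\,G'\,dz,
\end{align}
and the Cauchy-Schwarz inequality gives $\Delta_j^2\le\frac23\int G'^2dz$. Meanwhile the spread $\Phi_j=\iint|z-z'|\,\nu_j(dz)\nu_j(dz')$ increases by
\begin{align}
\int G\,d(\nu_j+\nu_{j-1})=\frac12\int G'^2dz\ge\frac34\Delta_j^2 .
\end{align}
Since $\sum_j\Delta_j=\sigma^2$, summing over the sweeps yields
\begin{align}
\frac{3\sigma^4}{4\ell N}\le\Phi_{\ell N}\le\sqrt2\,\sigma .
\end{align}
Hence $\sigma^3\le(4\sqrt2/3)\ell N\le2\ell N$, which proves Eq.~\eqref{eq:noise}.

\subsection{An inequality for arbitrary disturbance}
Now take a disturbance model with success probability $P_f$, and let $\Xi$ be the noise of the whole run. Equation~\eqref{eq:cal} gives $|R-\Xi/ng|\le1$. Because $\Xi$ has zero mean,
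\begin{align}
P_f\,\E(\Xi|f)=\E\big[\E(\Xi|\lambda_0,\lambda_n)\,(\xi(\lambda_n)-P_f)\big].
\end{align}
The variance of $\xi$ is at most $P_f(1-P_f)$. The Cauchy-Schwarz inequality and Eq.~\eqref{eq:noise} therefore give
\begin{align}\label{eq:ineq}
|\E(R|f)|\le1+\sqrt{\frac{1-P_f}{P_f}}\left(\frac{2Ng}{\tau^2}\right)^{1/3}.
\end{align}

This inequality holds for every $n$, and involves only the conditioned average, the success rate, and the measurement strengths. For $n=1$ it allows an excess of order $1/g$, which is the room used by the coin of Ref.~\cite{FC}. At fixed $\tau$ and $N$ the excess vanishes as $g\to0$, however invasive the readings are.

As an example, preselect $(\sqrt3\ket{+}+\ket{-})/2$ and postselect $(\sqrt3\ket{+}-\ket{-})/2$, where $\op{A}\ket{\pm}=\pm\ket{\pm}$, so that $A_w=2$. At $\tau=1$ we have $p_f=(5-3e^{-1/2})/8\approx0.398$, and the limiting conditioned average is $1/2p_f\approx1.26$. For small $g$, a disturbance model needs $N\ge1/(220g)$ to match these two numbers alone.

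\section{Negativity, noise, and entropy}\label{sec:lower}
Equation~\eqref{eq:ineq} needs both an anomalous average and the calibration in Eq.~\eqref{eq:cal}. To remove these conditions, we show that a model which forgets its readings produces a \emph{positive} mixture of the Gaussians in Eq.~\eqref{eq:density}. We then show that a small memory must forget.

Below, $C$ and $c$ denote positive constants that may change from line to line. They depend only on $\op{A}$, $\op{\rho}$, $\op{E}$, $\tau$, and any Fourier variable $k$ that appears. Entropies $H$ and mutual informations $I$ use natural logarithms, and we use their standard properties \cite{CT}.

\subsection{Separating the detector noise}
Take $n$ large and $\eta\le p_f/4$, so that the quantum and classical success probabilities both exceed $p_f/2$. Unless stated otherwise, we now condition the model on $f$. This gives another Markov model on the same states, with $T_t$ multiplied by $P(f|\lambda_t)/P(f|\lambda_{t-1})$. It does not change the law of any stretch of the run given the two end states of that stretch.

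Couple the record $\bx$ to a record $\tilde\bx$ drawn from $Q(\cdot|f)$, so that they differ with probability at most $C\eta$. Let $U=U_0$ be the fair-coin distribution. From $Q(\bx,f)\le Q(\bx)$ and $\sum_\bx U_a^2/U=(1+g^2a^2)^n\le e^\tau$, we obtain
\begin{align}\label{eq:chi}
\sum_\bx\frac{Q(\bx|f)^2}{U(\bx)}\le\Gamma^2,\qquad\Gamma=\frac{2e^{\tau/2}}{p_f}.
\end{align}
By the Cauchy-Schwarz inequality, any function $h\ge0$ of the record then satisfies
\begin{align}\label{eq:transfer}
\E\,h(\bx)\le C\eta\max h+\Gamma\,(\E_Uh^2)^{1/2}.
\end{align}

Choose a length $\ell\le n$, an offset modulo $\ell$, and an integer $K\ge4$. \emph{Tile} the run with all complete blocks $(s,s+\ell]$ that have this offset, which leaves fewer than $2\ell$ steps uncovered. The \emph{core} of a block omits $\lfloor\ell/K\rfloor$ steps at each end. Let $W_s$ be the sum of the readings in the core if its modulus is at most $\sqrt{K\ell}$, and zero otherwise. All errors will be controlled by
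\begin{align}
\epsilon=K\eta+K^{-1/2}+K^{3/2}\sqrt{\ell/n}.
\end{align}

Under $U$, the core sums are independent and symmetric, with fourth moments at most $3\ell^2$. Consequently $W_s$ differs from the full block sum by at most $5\ell/K$ in mean square, and $\ell-5\ell/K\le\E_UW_s^2\le\ell$. Summing over the tiling gives
\begin{align}
\E_U\big(S-\textstyle\sum_sW_s\big)^2&\le5n/K+2\ell,\\
\E_U\big(\textstyle\sum_sW_s^2/n-1\big)^2&\le(5/K+2\ell/n)^2+3\ell/n .
\end{align}
Set $\theta=k/ng=k/\sqrt{n\tau}$. Equation~\eqref{eq:transfer} carries these estimates over to the model:
\begin{align}
\E\big|e^{ikR}-e^{i\theta\sum_sW_s}\big|&\le C\epsilon,\label{eq:t1}\\
\E\big|\textstyle\sum_sW_s^2/n-1\big|&\le C\epsilon.\label{eq:t2}
\end{align}

Given the hidden states at all block boundaries, the blocks are independent, and each depends only on its own end states. Let $y_s$ and $v_s$ be the conditional mean and variance of $W_s$, and define
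\begin{align}
Y=\frac{\sum_sy_s}{ng},\quad v=\frac{\sum_sv_s}{n},\quad\kappa=\frac{\sum_s\E\,y_s^2}{n}.
\end{align}
Thus $\kappa$ measures the share of the noise that the end states can account for.

By Taylor's theorem, the conditional characteristic function of $W_s$ is within $C|\theta|^3(K\ell)^{3/2}$ of $e^{i\theta y_s-\theta^2v_s/2}$. There are at most $n/\ell$ blocks, so these errors add to at most $C\epsilon$. Equations~\eqref{eq:t1} and \eqref{eq:t2} therefore imply
\begin{align}
\big|\E\,e^{ikR}-\E\,e^{ikY-k^2v/2\tau}\big|&\le C\epsilon,\label{eq:g1}\\
\E\big|v+\textstyle\sum_sy_s^2/n-1\big|&\le C\epsilon.\label{eq:g2}
\end{align}
In particular $\E|v-1|\le\kappa+C\epsilon$. We replace $v$ by one in Eq.~\eqref{eq:g1}, compare with the Fourier transform of Eq.~\eqref{eq:density}, and cancel the common Gaussian factor:
\begin{align}\label{eq:compare}
\Big|\sum_u\frac{\mu(u)}{p_f}e^{iku}-\E\,e^{ikY}\Big|\le C(\kappa+\epsilon)+o(1).
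\end{align}
The $o(1)$ term comes from the quantum limit alone, so it is independent of the model and the tiling.

Suppose now that $\mu(u_0)<0$. As in the Fourier tests of optical nonclassicality \cite{RV}, we expose this with a nonnegative trigonometric polynomial, namely the product over the other midpoints
\begin{align}
w(z)=\textstyle\prod_{u\ne u_0}\sin^2(z-u).
\end{align}
Since $0<|u_0-u|\le2<\pi$, we have $\sum_u\mu(u)w(u)=\mu(u_0)w(u_0)<0$, whereas $\E\,w(Y)\ge0$. Apply Eq.~\eqref{eq:compare} to the finitely many frequencies of $w$. It follows that there is a constant $\kappa_0>0$ such that
\begin{align}\label{eq:key}
\kappa+\epsilon\ge\kappa_0
\end{align}
for all large $n$, for every $K$ and \emph{every tiling}. Negativity thus forces the model to keep track of a fixed share of its noise on all short time scales at once.

\subsection{Disturbance models}
Consider a disturbance model before postselection. Each core sum is a martingale plus a drift of modulus at most $g\ell\le\sqrt{\tau\ell}$, so its fourth moment is at most $C\ell^2$. The truncation, the omitted ends, and the drift then make $W_s$ differ from the block noise $\Xi$ by at most $C(\ell/K+\ell^2/n)$ in mean square.

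Equation~\eqref{eq:noise} now bounds the mean of $y_s^2$ by $C[(\ell N)^{2/3}+\ell/K+\ell^2/n]$. Postselection leaves $y_s$ unchanged as a function of the end states, and raises this mean by a factor of at most $2/p_f$. Hence
\begin{align}
\kappa+\epsilon\le C\big[(N^2/\ell)^{1/3}+\epsilon\big].
\end{align}
Choose $K$ large, then $\ell$ a small fixed fraction of $n$, and then $\eta_0$ small, so that $C\epsilon\le\kappa_0/2$. Equation~\eqref{eq:key} gives $N^2\ge cn=c\tau/g^2$, which proves Eq.~\eqref{eq:main1}.

\subsection{Arbitrary models}
Without Eq.~\eqref{eq:cal}, the hidden state can determine future readings as well as store past ones. We use a separate entropy bound for each possibility.

For the future, let $\gamma_s(J)$ be the mean relative entropy, with respect to fair coins, of the readings of $\tilde\bx$ in a time interval $J$, conditioned on $\lambda_s$ and on all earlier readings of $\tilde\bx$. By the chain rule, $\gamma_s$ is nonnegative and additive over intervals. Its total is $I(\lambda_s;\tilde\bx)$ plus the relative entropy of $Q(\cdot|f)$ with respect to $U$. Using Eq.~\eqref{eq:chi}, any disjoint intervals satisfy
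\begin{align}\label{eq:future}
\textstyle\sum_J\gamma_s(J)\le\ln(N\Gamma^2).
\end{align}

For the past, let $s\le t'\le t$, and let $B$ be any function of the readings of $\bx$ in $(s,t']$. The Markov property gives $H(\lambda_t|\lambda_s,B)\ge H(\lambda_t|\lambda_{t'})$, so
\begin{align}\label{eq:past}
I(B;\lambda_t|\lambda_s)\le H(\lambda_t|\lambda_s)-H(\lambda_t|\lambda_{t'}).
\end{align}
At fixed $t$, the right sides for adjoining intervals telescope to at most $\ln N$.

Now consider the scales $\ell=K^j$ for $1\le j\le m$, where $m$ is the largest integer with $K^m\le n/\ln n$. For a block $(s,t]$ of length $K^j$, let $\gamma$ be the value of $\gamma_s$ on its core, and let
\begin{align}
\beta=H(\lambda_t|\lambda_{t-K^j})-H(\lambda_t|\lambda_{t-K^{j-1}}).
\end{align}
Compare the joint law of the end states and the core readings with the law in which the core is replaced by independent fair signs. Their total variation distance satisfies
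\begin{align}\label{eq:tv}
\delta\le\sqrt{\beta/2}+C\eta+\sqrt{\gamma/2}.
\end{align}
The first term is the cost of making $\lambda_t$ independent of the core given $\lambda_s$, by Eq.~\eqref{eq:past} and Pinsker's inequality. The second is the cost of replacing $\bx$ by $\tilde\bx$. The third follows from Pinsker's inequality again, since dropping the conditioning on earlier readings cannot increase $\gamma$.

The product $W_sy_s$ is bounded by $K\ell$, and its mean vanishes when the core is fair and independent. Therefore
\begin{align}\label{eq:y}
\E\,y_s^2=\E\,W_sy_s\le2K\ell\,\delta .
\end{align}

Blocks that share a starting time have disjoint cores, so their values of $\gamma$ obey Eq.~\eqref{eq:future}. Blocks that share an ending time have values of $\beta$ that sum to at most $\ln N$. The sum of $\beta+\gamma$ over all positions and scales is thus at most $2n\ln(N\Gamma)$. Hence there are a scale and an offset for which the sum over the tiling is at most $2n\ln(N\Gamma)/m\ell$. For that tiling, Eqs.~\eqref{eq:tv} and \eqref{eq:y} and the Cauchy-Schwarz inequality give
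\begin{align}
\kappa\le CK\eta+2K\sqrt{2\ln(N\Gamma)/m}.
\end{align}

Fix $K$ large and then $\eta_0$ small. Since $\ell/n\le1/\ln n$, we have $\epsilon+CK\eta\le\kappa_0/2$ for large $n$. Equation~\eqref{eq:key} then requires $\ln(N\Gamma)\ge cm$. Because $m\sim\ln n/\ln K$ and $\ln n\sim2\ln(1/g)$, this proves Eq.~\eqref{eq:main2}.

\subsection{Dark fringes}
Finally, suppose that $p(R)$ has a zero and that $\eta\to0$. Let $K\to\infty$ slowly enough that $\epsilon\to0$ uniformly for $\ell\le n/\ln n$. We first show that $\E\,v\to0$ uniformly over these tilings.

Suppose instead that $\E\,v$ stays above a positive constant along some sequence. Let $\zeta$ be an independent standard normal variable. By Eq.~\eqref{eq:g1} and L\'evy's continuity theorem, $Y+\sqrt{v/\tau}\,\zeta$ converges in law to the density $p$. By Eq.~\eqref{eq:g2}, $v$ is bounded by a variable that tends to one in mean. It follows that $Y$ is tight, and that for some fixed $d>0$ the event $\{d\le v\le2,\ |Y|\le1/d\}$ eventually has probability at least $d$. This event contributes a density that is bounded below on any fixed bounded interval, uniformly in $n$. The continuous limit $p$ would then have no zero, which is a contradiction.

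Now $\E\,v=n^{-1}\sum_s\E(W_s-y_s)^2$. Sum this over all $\ell$ offsets and apply Chebyshev's inequality. Then use Eq.~\eqref{eq:transfer} to replace $W_s$ by the full sum $S_{(s,s+\ell]}$ of the readings in the block. For every fixed $d>0$ we find
\begin{align}\label{eq:track}
\frac1n\sum_{s=0}^{n-\ell}\Pr\big(|S_{(s,s+\ell]}-y_s|>d\sqrt\ell\,\big)\to0
\end{align}
uniformly in $\ell\le n/\ln n$. The end states of a typical block therefore determine its sum to a vanishing fraction of its standard deviation. It remains to count the entropy needed for this.

Fix integers $q,L\ge2$ and set $\Lambda=(q+2)L$. Let $m$ now be the largest integer with $\Lambda^m\le n/\ln n$. For $0\le j<m$, $1\le\alpha\le q$, and $\Lambda^m\le t\le n$, define
\begin{align}
\ell&=\Lambda^j,\qquad s=t-\ell-(\alpha+1)L\ell,\nonumber\\
B&=\big\lfloor S_{(s,t-\ell]}/\sqrt\ell\,\big\rfloor\bmod\Lambda .
\end{align}
Since $t-s\le\Lambda\ell$, the Markov property and Eq.~\eqref{eq:past} give
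\begin{align}\label{eq:digit}
&H(\lambda_t|\lambda_{t-\Lambda\ell})-H(\lambda_t|\lambda_{t-\ell})\nonumber\\
&\qquad\ge H(B|\lambda_s)-H(B|\lambda_s,\lambda_t).
\end{align}
We bound the two terms on the right with constants independent of $q$ and $L$.

For the first term, replacing $\bx$ by $\tilde\bx$ in $B$ changes the entropy by $o(1)$, by Fano's inequality. Conditioning also on all readings before the interval $J=(s+\alpha L\ell,\,s+(\alpha+1)L\ell]$ can only lower it. Each value of $B$ then confines the sum over $J$ to windows of width $\sqrt\ell$, spaced by $\Lambda\sqrt\ell\ge\sqrt{L\ell}$. For fair signs, this sum takes a value $z$ with probability at most $C(L\ell)^{-1/2}e^{-cz^2/L\ell}$, so each value of $B$ has probability at most $C/\sqrt L$. The actual entropy plus the relative entropy to this fair distribution is therefore at least $\ln(\sqrt L/C)$. By data processing,
\begin{align}\label{eq:d1}
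H(B|\lambda_s)\ge\tfrac12\ln L-C-\gamma_s(J)-o(1).
\end{align}

For the second term, let $y$ be the end-state estimate of $S_{(s,t]}$ from Eq.~\eqref{eq:track}. Call a run exceptional if $\bx\ne\tilde\bx$ or $|S_{(s,t]}-y|>\sqrt\ell$. Averaged over $t$, the probability of this tends to zero, uniformly in $j$ and $\alpha$. On all other runs, $B$ is congruent to $\lfloor y/\sqrt\ell\rfloor$ plus an integer of modulus at most $2+|\tilde S_{(t-\ell,t]}|/\sqrt\ell$. This bound has mean at most $2+\Gamma$ by Eq.~\eqref{eq:chi}, and an integer variable with bounded mean modulus has bounded entropy. The exceptional runs add at most $\ln2+o(1)\ln\Lambda$. Averaged over $t$, we thus have
\begin{align}\label{eq:d2}
H(B|\lambda_s,\lambda_t)\le C+o(1).
\end{align}

We now average Eq.~\eqref{eq:digit} over $t$ and $\alpha$, and sum over $j$. The left side telescopes to at most $\ln N$. On the right, the intervals $J$ belonging to one $s$ are disjoint as $\alpha$ and $j$ vary, so Eq.~\eqref{eq:future} applies. There are $n[1-o(1)]$ values of $t$ and at most $n$ values of $s$. Equations~\eqref{eq:d1} and \eqref{eq:d2} then give
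\begin{align}
\ln N\ge m\big[\tfrac12\ln L-C-o(1)\big]-\frac{1+o(1)}{q}\ln(N\Gamma^2).
\end{align}
With $m\sim\ln n/\ln\Lambda$, this becomes
\begin{align}
\liminf_{n\to\infty}\frac{\ln N}{\ln n}\ge\frac{q}{q+1}\,\frac{\frac12\ln L-C}{\ln[(q+2)L]}.
\end{align}
Taking $L\to\infty$ and then $q\to\infty$ sends the right side to $1/2$. Since $n=\tau/g^2$, this proves (d) and completes the proof of the theorem.

\section{Conclusion}\label{sec:conclusion}
The claim that a classical account of weak values must simulate interference \cite{Dressel} can be made exact, using one preparation and one postselection. When the quasiprobability in Eq.~\eqref{eq:mu} is nonnegative, a few hidden states reproduce the postselected record. When it has a negative weight, no disturbance mechanism with bounded memory can do so as the readings become weak, whether or not that mechanism is contextual. For the ideal spin experiment the memory required is, to leading order, that of storing the running sum of the record. This sum fixes the logarithm of the ratio of the two quantum amplitudes in steps of about $g$. Classical waves and other continuous models \cite{Karanjai} are consistent with these bounds, since they have infinitely many states.

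Two questions remain open. For unrestricted models at fixed error, or without a dark fringe, we have found the memory in bits only up to a constant factor, and the exponent that our proof gives in Eq.~\eqref{eq:main2} is small. We have also treated only a single observable with no intervening evolution, so the optimal cost of monitoring several noncommuting observables is not determined here.

\end{document}
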